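\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[onehalfspacing]{setspace}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A short proof of stochastic dominance for linear combinations of inverted concave risks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Hu, Shneer and Zou proved that a weighted sum of independent copies of an inverted concave risk increases in usual stochastic order when its weights are made more even. We derive this theorem from one identity. The identity writes the distribution function of a weighted sum of two such risks as the expected positive part of a quadratic polynomial in the weights. When the total weight is fixed, the polynomial is convex, and the theorem follows by symmetry. The same proof allows the risks to have exchangeable random scales.

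\textbf{Keywords}: infinite mean; usual stochastic order; majorization order; Khintchine's representation.

\textbf{MSC2020}: 60E05; 60E15.
\end{abstract}

\section{Introduction}

How a weighted sum of independent and identically distributed (iid) random variables $X_1,\dots,X_n$ depends on its weights is an old question, usually posed in terms of majorization order $\preceq$ (see Definition~\ref{def:maj}). The classical answers say that more even weights give a less variable sum. This is so in the sense of peakedness for symmetric log-concave distributions \citep{Pro65}, and in the sense of convex order whenever the mean is finite \citep[Theorem 3.A.35]{SS07}.

When the mean is infinite, more even weights may instead give a larger sum. That is, for non-negative weights one may have
\begin{equation}\label{eq:intro}
\sum_{i=1}^n\eta_iX_i\le_{\rm st}\sum_{i=1}^n\theta_iX_i
\quad\text{whenever }(\theta_1,\dots,\theta_n)\preceq(\eta_1,\dots,\eta_n),
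\end{equation}
where $X\le_{\rm st}Y$ means that $\p(Y\le x)\le\p(X\le x)$ for every $x\in\R$. Relation \eqref{eq:intro} was obtained by \citet{Ibr05} for positive stable distributions and by \citet{CHWZ25} for Pareto distributions with infinite mean. The case in which only one $\eta_i$ is non-zero was treated by \citet{CEW25} and \citet{ALO25}, among others.

The main theorem of \citet{CHSZ25} gives \eqref{eq:intro} for every \emph{inverted concave} distribution, that is, whenever the risks are non-negative and $\p(X_1>1/x)$ is concave in $x>0$. Their proof is the only one we know of; the later papers of \citet{ZZSH25} and \citet{MCL26} quote the theorem. It splits a tail event into three parts, compares the resulting integrands, and uses a second argument for zero weights.

The work closest to ours in method is \citet{MCL26}. They observed that, by Khintchine's theorem on unimodal distributions, an inverted concave risk has the form $W/U$ with $U$ uniform on $(0,1)$ and independent of $W$. They applied this to dependent risks that share \emph{one} inverted concave factor. A weighted sum of such risks has a single uniform denominator, which makes its distribution function convex in the weights. Independent risks have different denominators, and for them \citet{MCL26} rely on the theorem of \citet{CHSZ25}.

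This note makes two contributions.
\begin{itemize}
\item We show that two independent denominators add just one product term to the formula for a single denominator (Lemma~\ref{lem:id}). This term preserves convexity when the total weight is fixed, so the theorem of \citet{CHSZ25} can be read off from the formula, zero weights included (Theorem~\ref{thm:main}).
\item With the same proof, we obtain \eqref{eq:intro} when the risks are multiplied by exchangeable non-negative factors (Proposition~\ref{prop:exch}).
\end{itemize}

Section~\ref{sec:2} contains the proof, and Section~\ref{sec:3} closes with two questions. The appendix proves the one textbook fact about majorization that we use, so that the note is self-contained.

\subsection*{Notation}
We write $\R_+=[0,\infty)$, $\R_{++}=(0,\infty)$, $t_+=\max(t,0)$ and $\overline F=1-F$. Vectors are written as $\overline\theta=(\theta_1,\dots,\theta_n)$, with $n\ge2$, and $\simeq_{\rm st}$ stands for equality in distribution. Monotonicity is meant in the weak sense. The random variables $U,U_1,\dots,U_n$ are independent and uniform on $(0,1)$, and $Z=1/U-1\ge0$.

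\section{Stochastic dominance for inverted concave risks}\label{sec:2}

\subsection{The dominance relation}

\begin{definition}\label{def:maj}
For $\overline\theta,\overline\eta\in\R^n$, we write $\overline\theta\preceq\overline\eta$ if the two vectors have the same sum and, for every $k$, the $k$ smallest coordinates of $\overline\theta$ add up to at least as much as the $k$ smallest coordinates of $\overline\eta$.
\end{definition}

Following \citet{CHSZ25}, we say that a distribution function $F$ satisfies \eqref{eq:SD} if, for every $n\ge2$ and iid $X_1,\dots,X_n\sim F$,
\begin{equation}\label{eq:SD}
\sum_{i=1}^n\eta_iX_i\le_{\rm st}\sum_{i=1}^n\theta_iX_i
\quad\text{whenever }\overline\theta,\overline\eta\in\R_+^n\text{ and }\overline\theta\preceq\overline\eta.\tag{SD}
\end{equation}

A \emph{$T$-transform} replaces two coordinates of a vector by two numbers that lie weakly between them and have the same sum. The next lemma is classical \citep[Lemma 2.B.1]{MOA11}; see also Appendix~\ref{app}.

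\begin{lemma}\label{lem:T}
If $\overline\theta\preceq\overline\eta$, then finitely many $T$-transforms lead from $\overline\eta$ to $\overline\theta$.
\end{lemma}

\subsection{Inverted concave distributions}

\begin{definition}
The distribution function $F$ of a non-negative random variable is \emph{inverted concave}, written $F\in\cH$, if $x\mapsto\overline F(1/x)$ is concave on $\R_{++}$.
\end{definition}

An atom at $0$ is allowed. \citet{CHSZ25} also require the essential infimum of $F$ to be $0$, which we do not need.

The following is Khintchine's representation \citep[p.~158]{Fel71} applied to $1/X$, as in \citet[Theorem 1]{MCL26}. We include a proof, which also covers the atom.

\begin{proposition}\label{prop:K}
If $X\sim F\in\cH$, then $X\simeq_{\rm st}W/U$ for some random variable $W\ge0$ independent of $U$.
\end{proposition}

\begin{proof}
The convex function $F(1/t)$, $t>0$, is a supremum of affine functions $\alpha+\beta t$. Hence $xF(x)$ is the supremum of the functions $\alpha x+\beta$, and is convex on $\R_{++}$. It is also increasing and tends to $0$ as $x\downarrow0$. Its right derivative $G$ is therefore non-negative, increasing and right-continuous, and
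\[
F(x)=\frac1x\int_0^xG(w)\dd w=\int_0^1G(ux)\dd u,\qquad x>0.
\]
Letting $x\to\infty$ gives $G(\infty)=1$. Thus $G(w)=\p(W\le w)$, $w>0$, for some $W\ge0$. With $W$ independent of $U$, the display reads $F(x)=\p(W/U\le x)$.
\end{proof}

\subsection{Main result}

For one uniform denominator and $p\in\R_+$, we have $\p(p/U\le1)=(1-p)_+$. Here is the corresponding formula for two.

\begin{lemma}\label{lem:id}
For all $p,q\in\R_+$,
\begin{equation}\label{eq:id}
\p\left(\frac p{U_1}+\frac q{U_2}\le1\right)=\E\big[(1-p-q-pqZ)_+\big].
\end{equation}
\end{lemma}

\begin{proof}
Both sides vanish if $p\ge1$. If $p<1$, then up to a null set the event on the left is $\{U_1>p,\ U_2\ge q+pq/(U_1-p)\}$. With the substitution $u=p+(1-p)s$, its probability is
\[
\int_p^1\left(1-q-\frac{pq}{u-p}\right)_+\dd u
=\int_0^1\left((1-p)(1-q)-\frac{pq}{s}\right)_+\dd s.
\]
Since $Z=1/U-1$, this is the right side of \eqref{eq:id}.
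\end{proof}

\begin{theorem}[{\citealp[Theorem 1]{CHSZ25}}]\label{thm:main}
Every $F\in\cH$ satisfies \eqref{eq:SD}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:T} and relabelling, we may assume that $\overline\theta$ comes from $\overline\eta$ by a $T$-transform of the first two coordinates. Put $c=\eta_1+\eta_2=\theta_1+\theta_2$. By Proposition~\ref{prop:K}, we may take $X_i=W_i/U_i$, where $W_1,\dots,W_n\ge0$ are iid and independent of $(U,U_1,\dots,U_n)$.

Fix $x>0$ and let $g(a)=\p(aX_1+(c-a)X_2\le x)$ for $a\in[0,c]$. Lemma~\ref{lem:id}, applied conditionally on $(W_1,W_2)$, gives
\begin{equation}\label{eq:key}
g(a)=\E\left[\left(1-\frac{aW_1+(c-a)W_2}{x}-a(c-a)\,\frac{W_1W_2Z}{x^2}\right)_+\right].
\end{equation}
The expression in parentheses is a polynomial in $a$ of degree at most two, in which $a^2$ has a non-negative coefficient. Its positive part is thus convex, and so is $g$. Since $X_1$ and $X_2$ can be interchanged, $g(\eta_1)=g(\eta_2)$. As $\theta_1$ lies between $\eta_1$ and $\eta_2$, we get $g(\theta_1)\le g(\eta_1)$, that is,
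\begin{equation}\label{eq:two}
\p(\theta_1X_1+\theta_2X_2\le x)\le\p(\eta_1X_1+\eta_2X_2\le x).
\end{equation}
This extends to $x=0$ by right-continuity, and both sides vanish for $x<0$. To obtain \eqref{eq:SD}, condition on $R=\sum_{i=3}^n\eta_iX_i$ and use \eqref{eq:two} with $x-R$ in place of $x$.
\end{proof}

\begin{remark}
The reduction to two coordinates is standard and is shared with \citet{CHSZ25}. After it, they split $\{aX_1+(1-a)X_2>x\}$ into three events, pair two of the resulting integrals, and rewrite the comparison of the integrands as a four-term inequality in two auxiliary variables. They prove that inequality by composing $\overline F(1/\cdot)$ with a concave fractional linear map. This covers positive weights, and implicitly shows that $g$ is convex on the open interval. A further chain of inequalities then handles a zero weight. Formula \eqref{eq:key} replaces all of these steps. It needs only Khintchine's representation and one linear substitution, and it holds on the closed interval $[0,c]$.
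\end{remark}

\begin{remark}
Given $(W_1,W_2)$, the two risks are multiples of Pareto variables with tail parameter $1$. Their scales differ, so \eqref{eq:SD} for iid Pareto risks cannot be applied conditionally. Convexity in $a$ holds for any two scales and survives averaging, and symmetry is needed only after the average has been taken. This is why a Pareto computation suffices for the whole class $\cH$.
\end{remark}

The independence of $W_1,\dots,W_n$ can be weakened to exchangeability, which gives the following extension.

\begin{proposition}\label{prop:exch}
Let $X_1,\dots,X_n\sim F\in\cH$ be iid, and let $(A_1,\dots,A_n)$ be an exchangeable non-negative random vector independent of them. If $\overline\theta,\overline\eta\in\R_+^n$ and $\overline\theta\preceq\overline\eta$, then
\[
\sum_{i=1}^n\eta_iA_iX_i\le_{\rm st}\sum_{i=1}^n\theta_iA_iX_i.
\]
\end{proposition}

\begin{proof}
Make the same reductions as above. Write $A_iX_i=V_i/U_i$ with $V_i=A_iW_i$, and let $R=\sum_{i=3}^n\eta_iV_i/U_i$. The vector $(V_1,V_2,R)$ is independent of $(U,U_1,U_2)$ and has the same distribution as $(V_2,V_1,R)$. Conditionally on $R$, formula \eqref{eq:key} therefore holds for $A_1X_1$ and $A_2X_2$, with $V_i$ in place of $W_i$, and again $g(\eta_1)=g(\eta_2)$. Hence \eqref{eq:two} holds for these two risks conditionally on $R$. Apply it at $x-R$ and take expectations.
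\end{proof}

The case $A_1=\dots=A_n>0$ appears in \citet[Proposition 1]{MCL26}. Results in which the $A_i$ are indicators of triggering events are given by \citet{CHWZ25} and \citet{ZZSH25}.

\section{Concluding remarks}\label{sec:3}

Formula \eqref{eq:key} separates two reasons why diversification enlarges a portfolio of independent inverted concave risks. More even weights make $aW_1+(c-a)W_2$ less variable, which is the effect already present in the common-factor model of \citet{MCL26}. They also increase the product $a(c-a)$, which enters because the denominators are independent. Both effects lower the distribution function.

We leave two questions. First, the proof shows that $\p(\sum_{i=1}^n\theta_iX_i\le x)$ is convex along transfers of weight between two coordinates. For which $F\in\cH$ is it convex on the whole simplex of weights? Second, is there an analogue of \eqref{eq:id} for risks that are unbounded below? It could lead to the kind of sufficient condition on the real line that \citet{CHSZ25} ask for.

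\appendix
\section{Proof of Lemma~\ref{lem:T}}\label{app}

Transpositions are $T$-transforms, so we may arrange both vectors in increasing order. Then
\begin{equation}\label{eq:partial}
\sum_{l=1}^k\eta_l\le\sum_{l=1}^k\theta_l\quad\text{for all }k,\text{ with equality for }k=n.
\end{equation}
If $\overline\eta\ne\overline\theta$, let $i$ be the first index with $\eta_i\ne\theta_i$ and $j$ the first with $\eta_j>\theta_j$. By \eqref{eq:partial}, $i<j$ and $\eta_i<\theta_i\le\theta_j<\eta_j$. Moving the amount $\min(\theta_i-\eta_i,\eta_j-\theta_j)$ from $\eta_j$ to $\eta_i$ is a $T$-transform, and it increases the number of coordinates in which the vectors agree. It preserves \eqref{eq:partial}, since we still have $\eta_l\le\theta_l$ for $l<j$ and the sums with $k\ge j$ are unchanged. This step uses only \eqref{eq:partial} and the ordering of $\overline\theta$, so it can be repeated, and it reaches $\overline\theta$ in at most $n$ steps.\qed

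\end{document}
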